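\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Hidden tori and hidden strange attractors in the Chua circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical Chua circuit with a saturation nonlinearity is considered. Simulations started from describing function data have shown that two stable equilibria, a hidden limit cycle and two hidden chaotic attractors can coexist in it. We prove analytically that the circuit has a larger configuration, with two hidden attracting invariant tori in addition to these five attractors. On a parameter set of positive measure the tori carry quasi-periodic motion. The linear elements may be passive, and the nonlinearity is not small. The proof shows that a rescaled return map of the circuit tends to the H\'enon map with any prescribed positive Jacobian, while all trajectories that start near equilibria converge to equilibria.
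\end{abstract}

\section{Introduction}

In the early models of radio engineering, such as the van der Pol oscillator, an oscillation grows out of an unstable equilibrium and is found by following a nearby trajectory. This observation underlies the classification of Leonov and Kuznetsov \cite{LKV,LK}. An attractor is \emph{self-excited} if its basin meets every neighborhood of some equilibrium, and \emph{hidden} otherwise. The classification arose from the study of the Chua system
\begin{equation}\label{chua}
\begin{aligned}
\dot x&=\alpha\big(y-(m_1+1)x-(m_0-m_1)\,{\rm sat}(x)\big),\\
\dot y&=x-y+z,\qquad \dot z=-\beta y-\gamma z,
\end{aligned}
\end{equation}
where ${\rm sat}(x)=\frac12(|x+1|-|x-1|)$. Passive linear elements correspond to $\alpha,\beta>0$, $\gamma\ge0$.

Kuznetsov, Kuznetsova, Leonov, Mokaev and Stankevich \cite{KKLMS} used the describing function method to choose initial data for \eqref{chua}. They found numerically two symmetric hidden chaotic attractors and a hidden limit cycle coexisting with two stable equilibria. The bifurcations behind this configuration were traced numerically in \cite{SKLC}, and hidden Chua attractors were later observed in a physical circuit \cite{KMP}. The rigorous part of the method \cite{LK,KKLMS} gives a periodic solution when the nonlinearity is multiplied by a small parameter. It does not prove chaos or hiddenness in the original system. Tori have been seen in simulations of Chua's oscillator \cite{PWH} and obtained by averaging in three-dimensional piecewise linear systems \cite{CNR}. We know of no earlier example of a hidden torus in \eqref{chua}.

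Our main result, Theorem~\ref{main}, establishes a configuration of seven attractors in \eqref{chua}: two equilibria, a limit cycle, two tori and two strange attractors. The last five are hidden. The result holds for every $\gamma>-1$ and every positive ratio $\alpha/\beta$, provided that $\beta$ is large and the slopes $m_0,m_1$ are suitably chosen near explicit values.

Two ideas come from earlier work. The first is that canards, i.e.\ trajectories following a repelling slow manifold, can produce H\'enon-like attractors \cite{GWY}; see \cite{DGP} for canards in piecewise linear systems. The second is that a small variation of the Jacobian of a H\'enon map can create invariant circles \cite{GG,GKM}. Section~2 turns the second idea into a coexistence criterion, and Section~3 verifies the criterion for \eqref{chua}.

\section{Localization of attractors via a limiting H\'enon map}

\subsection{Known results}

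Consider the H\'enon family
\[
H_{M,b}(X,Y)=(Y,\;M-bX-Y^2).
\]
As in \cite{MV}, a \emph{strange attractor} is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent. We use four published results.

\begin{itemize}
\item[(F1)] (Neimark--Sacker theorem; see \cite{MM}.) Let a fixed point of a smooth planar map have multipliers $e^{\pm i\phi}$, $0<\phi<\pi/2$. In a suitable complex coordinate the map is
\begin{equation}\label{nf}
v\mapsto e^{i\phi}v(1+c_1|v|^2)+O(|v|^4).
\end{equation}
If ${\rm Re}\,c_1<0$ and the multipliers leave the unit disc with nonzero speed, a normally hyperbolic attracting circle is born. Sufficiently near the bifurcation it has any prescribed finite smoothness, also with respect to parameters. Its rotation number tends to $\phi/2\pi$ at the bifurcation.

\item[(F2)] (Herman \cite{He}.) If the endpoints of a $C^1$ path of $C^3$ circle diffeomorphisms have different rotation numbers, then the parameters at which the map is conjugate to an irrational rotation form a set of positive measure.

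\item[(F3)] (Duarte \cite{Du}.) There are values $M_0>-1$, arbitrarily close to $-1$, at which a saddle periodic orbit of $H_{M_0,1}$ has a quadratic homoclinic tangency that unfolds generically with $M$.

\item[(F4)] (Mora and Viana \cite{MV}.) Let a $C^\infty$ one-parameter family of surface diffeomorphisms unfold generically a quadratic homoclinic tangency of a saddle with multipliers $\sigma_s,\sigma_u$, where $|\sigma_s\sigma_u|<1$. Let $\ln|\sigma_s|/\ln|\sigma_u|$ be irrational, which ensures smooth linearizability. Then, for a set of parameters that has positive measure in every neighborhood of the tangency value, there is a strange attractor near the orbit of tangency.
\end{itemize}

\subsection{A coexistence criterion}

Let $T^\delta_{M,b}$, $\delta>0$, be analytic families of planar maps. Assume that each compact set of points $(X,Y,M,b)$ with $b>0$ lies in their domain for small $\delta$, and that on each such set the following holds as $\delta\to0$.
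\begin{itemize}
\item[(H1)] $T^\delta_{M,b}\to H_{M,b}$ with all derivatives in $(X,Y,M,b)$.
\item[(H2)] There are smooth area forms $\Omega$ and numbers $J_0$ and $\kappa>0$, all depending on $(\delta,M,b)$, such that $(T^\delta_{M,b})^*\Omega=e^J\Omega$ and $(J-J_0)/\kappa\to Y$ uniformly with two derivatives in $(X,Y)$.
\end{itemize}
No lower bound on $\kappa$ is required. In our application it is exponentially small.

\begin{theorem}\label{crit}
Assume (H1) and (H2). For every small $\delta$ there is a nonempty open set $W$ of parameters $(M,b)$ for which $T^\delta_{M,b}$ has a normally hyperbolic attracting circle. On a subset of positive measure the circle map is conjugate to an irrational rotation. On a subset of positive outer measure there is also a strange attractor disjoint from the circle. These parameters and attractors lie in a compact set independent of $\delta$.
\end{theorem}

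\begin{proof}
Write $T=T^\delta_{M,b}$. Take $M_0\in(-1,0)$ from (F3) and a closed interval $\mathcal M\subset(-1,0)$ with $M_0$ in its interior. For $M\in\mathcal M$ the map $H_{M,1}$ has the fixed point $(Y_e,Y_e)$, where $Y_e=\sqrt{1+M}-1\in(-1,0)$. Its multipliers are $e^{\pm i\phi}$ with $\cos\phi=-Y_e$. Let $E$ be the corresponding fixed point of $T$. By (H1), $\det DT(E)=1$ on a curve $b=b_\delta(M)$, where $b_\delta\to1$ in $C^1$. The multipliers leave the unit disc with nonzero speed as $b$ increases.

\emph{The circle.} Fix a point of this curve and use the coordinate $v$ of \eqref{nf}. For a smooth function $f$ put
\[
\mathcal L(f)=\lim_{r\to0}\frac1{2\pi r^2}\int_0^{2\pi}\big(f(re^{it})-f(0)\big)\,dt=\tfrac14\Delta f(0).
\]
Since $T(v)=e^{i\phi}v+O(|v|^3)$, we have $\mathcal L(f\circ T)=\mathcal L(f)$. If $e^\psi$ is the density of $|\Omega|$ in this coordinate, then
\[
J=\ln\det DT+\psi\circ T-\psi,\qquad \ln\det DT=4\,{\rm Re}\,c_1\,|v|^2+O(|v|^3).
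\]
Hence $4\,{\rm Re}\,c_1=\mathcal L(J)$.

Let $\mathcal L_0$ be the same functional for $H=H_{M,1}$. From $X\circ H=Y$ and $Y\circ H=M-X-Y^2$ we get $2\mathcal L_0(Y)=-\mathcal L_0(Y^2)$, that is,
\[
2(1+Y_e)\,\mathcal L_0(Y)=-\mathcal L_0\big((Y-Y_e)^2\big)=-\tfrac12|\nabla_vY(0)|^2<0.
\]
The functional $\mathcal L$ depends only on the 2-jet of the normalizing coordinate, which can be chosen to converge as $\delta\to0$. Thus (H2) gives
\[
4\,{\rm Re}\,c_1=\kappa\big(\mathcal L_0(Y)+o(1)\big)<0
\]
uniformly on $\mathcal M$. By (F1), the circle exists in
\[
W=\{M\in{\rm int}\,\mathcal M,\quad 0<b-b_\delta(M)<t_0\}
\]
for some small $t_0=t_0(\delta)$. The angle $\phi$ is strictly monotone in $M$. So, after decreasing $t_0$, the rotation number is nonconstant on each arc $b=b_\delta(M)+t$ in $W$. The second assertion follows from (F2) and Fubini's theorem.

\emph{The strange attractor.} Let $\mathcal O$ be the saddle orbit in (F3), let $n$ be its period, and let $\langle\cdot\rangle$ denote the mean over it. Then
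\[
2\langle Y\rangle=M_0-\langle Y^2\rangle\le M_0-\langle Y\rangle^2,
\]
so $\langle Y\rangle\le Y_e$. Equality would force $\mathcal O$ to be the elliptic fixed point. Therefore $\langle Y\rangle<Y_e$.

By (H1) and the implicit function theorem, the continuation of $\mathcal O$ has a generically unfolding quadratic tangency along a curve $M=M_\delta(b)$. This curve is defined in a fixed neighborhood of $b=1$ and has bounded slope. It crosses $b=b_\delta(M)$ transversally at a point tending to $(M_0,1)$. At that point $J(E)=0$, and so
\[
\ln|\sigma_s\sigma_u|=\sum_{\mathcal O}\big(J-J(E)\big)=n\kappa\big(\langle Y\rangle-Y_e+o(1)\big)<0.
\]
The inequality persists on a short arc of the tangency curve inside $W$.

Along this curve, $\ln|\sigma_s\sigma_u|/\ln|\sigma_u|$ is $C^1$-close to its H\'enon value $n\ln b/\ln|\sigma_u|$, whose derivative at $b=1$ is nonzero. Hence the ratio is irrational at all but countably many points of the arc. We apply (F4) on the lines $b={\rm const}$ through these points. By Fubini's theorem, the resulting subset of $W$ is not a null set. The strange attractors lie near the closure of the tangency orbit, and for small $t_0$ the circle lies near $E$, so they are disjoint.
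\end{proof}

\section{Localization of hidden attractors in the Chua circuit via the limiting H\'enon map}

\begin{theorem}\label{main}
Fix $a>0$ and $\gamma>-1$, and put
\[
q_*=\frac{2\pi+4}{3\pi(1+\gamma)}.
\]
For every sufficiently large $\beta$ and $\alpha=a\beta$ there is a nonempty open set $U_\beta$ of slopes $(m_0,m_1)$ on which system \eqref{chua} has the following properties.
\begin{itemize}
\item[(a)] There are three equilibria: a saddle-focus $F_0=0$ and two stable equilibria $S_\pm$. Every trajectory starting sufficiently near an equilibrium tends to an equilibrium.
\item[(b)] There is a symmetric, exponentially stable, hidden limit cycle.
\item[(c)] There are two mutually symmetric hidden attracting invariant tori. On a subset of $U_\beta$ of positive measure they are quasi-periodic, in the sense that their return maps are conjugate to irrational rotations.
\item[(d)] On a subset of $U_\beta$ of positive outer measure there are, in addition, two mutually symmetric hidden strange attractors.
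\end{itemize}
As $\beta\to\infty$, the sets $U_\beta$ shrink to the point $(-1-3q_*,\,-1+q_*)$.
\end{theorem}

\subsection{The two linear systems}

Put $\delta=\beta^{-1/2}$, $p=-1-m_0$, $q=1+m_1$, $w=\delta z$ and $s=t/\delta$. With a prime denoting $d/ds$, the state $u=(x,y,w)$ satisfies
\begin{equation}\label{scaled}
\begin{aligned}
\delta x'&=a\big(y-qx+(p+q)\,{\rm sat}(x)\big),\\
y'&=w+\delta(x-y),\qquad w'=-y-\delta\gamma w.
\end{aligned}
\end{equation}
Throughout, $\delta$ is small and $(p,q)$ lies in a small fixed neighborhood of $(3q_*,q_*)$. The equilibria are $0$ and $\pm S$, where
\[
S=(1+p/q)\,(1,0,-\delta)+O(\delta^2).
\]
We call a function \emph{regular} if it is analytic in all its arguments, including $p$, $q$ and $\delta$ at $\delta=0$. Such functions extend holomorphically to complex neighborhoods independent of $\delta$, and their expansions below hold uniformly there.

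The matrices of \eqref{scaled} in the zones $|x|\le1$ and $x\ge1$ are $P_0=P(-p)$ and $P_1=P(q)$, where
\[
P(n)=\begin{pmatrix}-an/\delta&a/\delta&0\\ \delta&-\delta&1\\0&-1&-\delta\gamma\end{pmatrix}.
\]
The characteristic equation is
\[
(\delta\lambda+an)\big((\lambda+\delta)(\lambda+\delta\gamma)+1\big)=a\delta(\lambda+\delta\gamma).
\]
Its roots are $\nu$ and $\mu\pm i\omega$. By the implicit function theorem $\delta\nu$, $\mu$ and $\omega$ are regular, and
\[
\nu=-\frac{an}\delta+O(\delta),\quad \mu=-\frac\delta2\Big(1+\gamma-\frac1n\Big)+O(\delta^2),\quad \omega=1+O(\delta^2).
\]
Denote the real roots for $P_0,P_1$ by $\lambda_0,-\lambda_1$, so that $\lambda_0,\lambda_1>0$, and the complex roots by $\mu_j\pm i\omega_j$. Both $\mu_j$ are negative, because $1+\gamma>0$ and $q_*(1+\gamma)>1$.

The eigenvectors are regular. The right eigenvectors for the real roots are $e_j=(1,O(\delta^2),O(\delta^3))$, $j=0,1$. The left eigenvectors give the coordinate $\xi$ of $u$ along $e_0$ and the coordinate $\eta$ of $u-S$ along $e_1$:
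\begin{equation}\label{xieta}
\xi=x+\frac yp+\frac{\delta w}{ap^2}+O(\delta^2),\qquad
\eta=x-1-\frac{p+y}q+\frac{\delta w}{aq^2}+O(\delta^2).
\end{equation}
The errors are affine functions with coefficients $O(\delta^2)$. In the inner zone $\xi'=\lambda_0\xi$, and in the outer zone $\eta'=-\lambda_1\eta$. On the plane $\Sigma=\{x=1\}$,
\begin{equation}\label{sum}
p\xi+q\eta=\frac{\delta w}a\Big(\frac1p+\frac1q\Big)+O(\delta^2).
\end{equation}
Put $\Pi u=u-\xi(u)e_0$. The \emph{slow part} $e^{sP_0}\Pi u$ of an inner solution is regular. At $\delta=0$ it satisfies $y'=w$, $w'=-y$, $x=-y/p$. The slow part of an outer solution is defined in the same way, by removing $\eta e_1$. At $\delta=0$ it satisfies $y'=w$, $w'=-y$, $x=1+(p+y)/q$.

The left eigenvector of $P_1$ for $\mu_1+i\omega_1$ is
\[
k=\big(\delta^2/(aq)+O(\delta^3),\;1,\;-i+O(\delta)\big).
\]
Define $\zeta$ and the real analytic functions $\rho,\vartheta,I$ by
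\[
\zeta=k\cdot(u-S)=-e^{\rho+i\vartheta},\qquad I=\rho-\frac{\mu_1}{\omega_1}\vartheta.
\]
In the outer zone $\rho'=\mu_1$, $\vartheta'=\omega_1$ and $I'=0$. The inner vector field differs from the outer one by $\frac a\delta(p+q)(x-1)(1,0,0)$. Consequently, along bounded solutions of the inner linear system that stay away from $y=w=0$,
\begin{equation}\label{Idot}
I'=\delta\Big(1+\frac pq\Big)\frac{(x-1)y}{y^2+w^2}+O(\delta^2),\qquad \rho'=O(\delta).
\end{equation}
Also, a bounded displacement along $e_0$ changes $\zeta$ by $O(\delta^2)$.

To exclude unwanted crossings of $\Sigma$ we use an elementary observation:
\begin{itemize}
\item[$(*)$] if $F>0$ and $|F'|<\lambda F$ on an interval, then $Fe^{\lambda s}$ strictly increases and $Fe^{-\lambda s}$ strictly decreases there.
\end{itemize}

\subsection{Equilibria and the large limit cycle}

\begin{lemma}\label{eq}
Statement (a) holds. Hence every attractor containing no equilibrium is hidden.
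\end{lemma}

\begin{proof}
The types of the equilibria follow from the eigenvalues. One unstable separatrix of the origin reaches $\Sigma$ at $e_0$. Since $e_0-S=-(p/q)e_1+O(\delta)$ and $\mu_1<0$, the outer solution from $e_0$ has $x=f(s)+\eta(e_0)e^{-\lambda_1s}$, with $f=1+p/q+O(\delta)$ and $f'=O(\delta)$ for all $s\ge0$. By $(*)$ with $F=f-1$, we have $x>1$ for all $s>0$. Thus $\pm e_0$ lie in the open basins of $\pm S$.

The system is linear for $|x|\le1$. A point near the origin therefore either has $\xi=0$ and tends to the origin, or reaches $|x|=1$ near $\pm e_0$ and tends to $\pm S$.
\end{proof}

\begin{lemma}\label{cycle}
System \eqref{scaled} has a symmetric exponentially stable cycle on which $\sqrt{y^2+w^2}=R_*+o(1)$, where $R_*>\sqrt2\,p$.
\end{lemma}

\begin{proof}
Put
\[
\Psi(R)=2\Big(1+\frac pq\Big)\frac{\sqrt{R^2-p^2}}{R^2}-\frac\pi2\Big(1+\gamma-\frac1q\Big).
\]
At $(p,q)=(3q_*,q_*)$ we have $p\Psi(pr)=8\sqrt{r^2-1}/r^2-(4-\pi)/2$. This is positive at $r=\sqrt2$, has negative derivative for $r>\sqrt2$, and is negative for large $r$. So for nearby $(p,q)$ there is a zero $R_*>\sqrt2\,p$ with $\Psi'(R_*)<0$.

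Near the point $(1,-p,-\sqrt{R_*^2-p^2})$ use $(\rho,\eta)$ as coordinates on $\Sigma$. Let $A$ have $\rho$ near $\ln R_*$ and $|\eta|\le\delta^2$. By \eqref{sum}, $\xi(A)/\delta$ is negative and bounded away from zero. The inner solution is $x=f(s)+\xi(A)e^{\lambda_0s}$, with $f$ the first component of its slow part. It has $x'(0)=w/q+o(1)<0$ and $x''<0$. It reaches $x=-1$ at a point $C$ at the time $\tau$ given by
\begin{equation}\label{short}
\lambda_0\tau=\ln\frac{1+f(\tau)}{-\xi(A)}.
\end{equation}
Thus $\tau=O(\delta|\ln\delta|)$, and \eqref{Idot} gives $\rho(C)=\rho(A)+o(\delta)$.

By symmetry we may continue from $-C\in\Sigma$. We have $\zeta(-C)=-(\zeta(C)+2k\cdot S)$ and $k\cdot S=i\delta(1+p/q)+O(\delta^2)$. Therefore, with $R=e^{\rho(A)}$,
\[
\rho(-C)=\rho(A)+2\delta\Big(1+\frac pq\Big)\frac{\sqrt{R^2-p^2}}{R^2}+o(\delta).
\]
The slow part of the outer solution from $-C$ has
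\[
x-1\to\big(p+p\cos s+\sqrt{R^2-p^2}\,\sin s\big)/q.
\]
This is positive on $[0,\pi)$ and has a simple zero at $\pi$. By $(*)$, the first return to $\Sigma$ occurs at time $\pi+o(1)$. During this time $\rho$ changes by $\pi\mu_1+o(\delta)$. The half-turn map is thus
\[
\bar\rho=\rho+\delta\big(\Psi(e^\rho)+o(1)\big),\qquad \bar\eta=O(e^{-d/\delta}),\quad d>0.
\]

Equation \eqref{short} is solvable by contraction, and the return time by the implicit function theorem, also for complex $\rho$ in a fixed disc and complex $|\eta|\le\delta^2$. The same estimates hold there. By Cauchy's inequalities, on a smaller domain $\partial_\rho\bar\rho=1+\delta R\Psi'(R)+o(\delta)$ and $\partial_\eta\bar\rho=O(1/\delta)$, while both derivatives of $\bar\eta$ are exponentially small. Solving first $\bar\eta=\eta$ and then $\bar\rho=\rho$ gives a fixed point with $R=R_*+o(1)$. One multiplier is $1+\delta R_*\Psi'(R_*)+o(\delta)\in(0,1)$, and the other is exponentially small.
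\end{proof}

\subsection{The return map near a canard}

\begin{theorem}\label{henon}
There are affine coordinates $(X,Y)$ on $\Sigma$ and an analytic change of parameters $(M,b)\mapsto(p,q)=(3q_*,q_*)+O(\delta)$ such that a Poincar\'e map of \eqref{scaled} satisfies (H1) and (H2). The corresponding trajectories stay in $x>-1/2$, enter $x>1$ on each turn, and satisfy $y^2+w^2=p^2+o(1)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the entry point.} Let $A_*\in\Sigma$ be the point where $\xi=\eta=0$. By \eqref{xieta} and \eqref{sum}, it is regular and $A_*=(1,-p,0)+O(\delta)$. The pair $(\xi,\eta)$ is a coordinate system on $\Sigma$, with
\begin{equation}\label{inv}
\Delta y=O(|\Delta\xi|+|\Delta\eta|),\qquad \Delta w=O\big((|\Delta\xi|+|\Delta\eta|)/\delta\big).
\end{equation}
The two vector fields agree on $\Sigma$, so the velocity $V$ at $A_*$ satisfies $d\xi(V)=d\eta(V)=0$. Its $w$-component is $p+O(\delta)$. Solving these two equations gives
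\begin{equation}\label{trans}
x'(A_*)=-\frac\delta{aq}+O(\delta^2)<0.
\end{equation}
Since also $dI(V)=0$, the form $dI$ at $A_*$ is a combination of $d\xi$ and $d\eta$ on $\mathbb R^3$. Using $\partial_xI=O(\delta^2)$ and $\partial_yI=-1/p+O(\delta)$, we find
\begin{equation}\label{dI}
dI|_{A_*}=(c+O(\delta))\,d\eta-(c+O(\delta))\,d\xi,\qquad c=\frac q{p+q}.
\end{equation}

\emph{Step 2: exact return relations.} For $A\in\Sigma$ near $A_*$ and $\tau$ near $\pi/2$, define the regular functions
\[
\Xi(\tau,A)=1-x(e^{\tau P_0}\Pi A),\qquad C(\tau,A)=e^{\tau P_0}\Pi A+\Xi e_0\in\Sigma.
\]
Take the branch of $\vartheta$ that is near $0$ at $A$ and near $\pi/2$ at $C$. Put
\[
G(\tau,A)=\frac1\delta\Big(I(C)-I(A)+\frac{2\pi\mu_1}{\omega_1}\Big).
\]
Like a describing function, $G$ measures the gain of amplitude in one turn. It is regular, since the bracket vanishes at $\delta=0$. For $A=(1,-R\cos s_0,R\sin s_0)$, integration of \eqref{Idot} along the slow part gives
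\begin{equation}\label{G}
G|_{\delta=0}=\Big(1+\frac pq\Big)\int_{s_0}^{s_0+\tau}\Big(\frac1R-\frac{\cos s}p\Big)\cos s\,ds-\pi\Big(1+\gamma-\frac1q\Big).
\end{equation}
In particular, at $\delta=0$, $\tau=\pi/2$, $A=A_*$ we have
\begin{equation}\label{vals}
\partial_\tau G=\partial_wG=0,\quad \partial_\tau^2G=-\frac1p-\frac1q,\quad
\Xi=1,\quad \eta(C)=-\frac pq,\quad \partial_\tau\vartheta(C)=1.
\end{equation}

The inner linear flow takes $A$ to $C$ in time $\tau$, and the outer flow takes $C$ to $\bar A\in\Sigma$ in time $\theta$, provided that
\begin{align}
\xi(A)&=\Xi(\tau,A)\,e^{-\lambda_0\tau},\label{R1}\\
\omega_1\theta&=2\pi+\vartheta(\bar A)-\vartheta(C),\label{R2}\\
\eta(\bar A)&=\eta(C)\,e^{-\lambda_1\theta},\label{R3}\\
I(\bar A)&=I(A)+\delta G(\tau,A).\label{R4}
\end{align}

\emph{Step 3: parameters.} By \eqref{vals}, $G(\cdot,A_*)$ has a regular critical point $\tau_c=\pi/2+O(\delta)$. Put $g=-\frac12\partial_\tau^2G(\tau_c,A_*)>0$. Let $\theta_c=3\pi/2+O(\delta)$ be given by \eqref{R2} with $\tau=\tau_c$ and $A=\bar A=A_*$. Let $A_c\in\Sigma$ have the coordinates
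\[
\xi_c=\Xi(\tau_c,A_*)\,e^{-\lambda_0\tau_c}>0,\qquad \eta_c=\eta(C(\tau_c,A_*))\,e^{-\lambda_1\theta_c}<0.
\]
Define the following functions of $(p,q)$:
\begin{equation}\label{par}
\varepsilon=\frac{c\lambda_0\xi_c}{\delta g},\quad b=-\frac{\lambda_1\eta_c}{\lambda_0\xi_c},\quad h=\frac{1+b}2,\quad M=\frac{G(\tau_c,A_c)}{g\varepsilon^2}-h^2.
\end{equation}
The quantities $\xi_c,\eta_c,\varepsilon$ are exponentially small in $1/\delta$, uniformly in a complex neighborhood of $(3q_*,q_*)$.

Prescribe $(M,b)$ in a compact subset of $\mathbb C\times\{{\rm Re}\,b>0\}$, and write \eqref{par} as equations for $(p,q)$:
\[
G(\tau_c,A_c)=g\varepsilon^2(M+h^2),\qquad \delta\ln\Big(-\frac{\lambda_1\eta_c}{\lambda_0\xi_c}\Big)=\delta\ln b.
\]
The logarithms are continued from real parameters. Up to holomorphic errors $O(\delta)$, these equations are
\[
\Big(\frac1p+\frac1q\Big)\Big(1-\frac\pi4\Big)=\pi\Big(1+\gamma-\frac1q\Big),\qquad \frac{a\pi}2(p-3q)=0.
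\]
On $p=3q$ the first equation reads $(2\pi+4)/(3q)=\pi(1+\gamma)$. So $(3q_*,q_*)$ is a nondegenerate solution. Hence the exact equations have a unique nearby solution $(p,q)=(3q_*,q_*)+O(\delta)$. It is holomorphic in $(M,b)$ and real for real data. Formulas \eqref{par} give the inverse map, so this change of parameters is a diffeomorphism onto its image.

\emph{Step 4: rescaling.} Introduce $X,Y$ and $\sigma$ by
\[
\eta(A)=\eta_c(1+\lambda_1\varepsilon X),\quad \xi(A)=\xi_c(1-\lambda_0\varepsilon Y),\quad \tau=\tau_c+\varepsilon\sigma,
\]
and let $\bar X,\bar Y$ be the coordinates of $\bar A$. Let these five variables range over any fixed complex polydisc. By \eqref{par}, $\xi_c$ and $\eta_c$ are $O(\delta^2\varepsilon)$. So \eqref{inv} gives
\begin{equation}\label{size}
A-A_*=O(\delta\varepsilon),\quad y(A)-y(A_c)=O(\delta\varepsilon^2),\quad w(A)-w(A_c)=O(\varepsilon^2),
\end{equation}
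and likewise for $\bar A$.

Equation \eqref{R1} reads $1-\lambda_0\varepsilon Y=(1+O(\varepsilon))e^{-\lambda_0\varepsilon\sigma}$. Taking logarithms and dividing by $\lambda_0\varepsilon$, we get
\begin{equation}\label{E1}
\sigma=Y+O(\delta).
\end{equation}
Equation \eqref{R2} gives $\theta=\theta_c-\varepsilon\sigma+O(\delta\varepsilon)$. Then \eqref{R3} gives, in the same way,
\begin{equation}\label{E2}
\bar X=\sigma+O(\delta).
\end{equation}
By \eqref{dI}, \eqref{par} and \eqref{size},
\[
I(\bar A)-I(A)=\delta g\varepsilon^2\big(\bar Y-Y-b(\bar X-X)+O(\delta)\big).
\]
At $(\tau_c,A_c)$ we have $\partial_\tau G=O(\delta\varepsilon)$ by \eqref{size}, and $\partial_wG=O(\delta)$ by \eqref{vals}. Taylor's formula therefore gives
\[
G(\tau,A)=g\varepsilon^2\big(M+h^2-\sigma^2+O(\delta)\big).
\]
Thus \eqref{R4} becomes
\begin{equation}\label{E3}
\bar Y=Y+b(\bar X-X)+M+h^2-\sigma^2+O(\delta).
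\end{equation}

Without the error terms, \eqref{E1}--\eqref{E3} is a triangular system for $(\sigma,\bar X,\bar Y)$. The errors are holomorphic, so their derivatives are also $O(\delta)$ on smaller polydiscs. Successive substitution and the contraction principle give a holomorphic solution, real for real data, with
\[
\bar X=Y+O(\delta),\qquad \bar Y=M+h^2+2hY-bX-Y^2+O(\delta).
\]
After moving the origin to $(h,h)$, this is $H_{M,b}+O(\delta)$. Cauchy's inequalities give (H1).

\emph{Step 5: the arcs lie in the correct zones.} Let the data be real. By \eqref{trans} and \eqref{size}, $x'<0$ at $A$ and at $\bar A$.

On the inner arc, $x=f(s)+\Xi e^{-\lambda_0(\tau-s)}$, where $f\to\cos s$ in $C^2$. On $[0,1]$ we have $x''<0$ and $x'(0)<0$, so $x<1$ on $(0,1]$. On $[1,\tau]$ the function $(1-f)e^{-\lambda_0s}$ strictly decreases by $(*)$, and it ends at the value $\Xi e^{-\lambda_0\tau}$. Hence $x<1$ on $[1,\tau)$. Moreover, $x>f>-1/2$ and $x'(\tau)>0$.

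On the outer arc, $x=f_1(s)+\eta(C)e^{-\lambda_1s}$, where $f_1\to1+(p/q)(1+\sin s)$ in $C^2$. By $(*)$, $x>1$ on $(0,\theta-1]$. On $[\theta-1,\theta]$ we have $x''>0$, with $x(\theta)=1$ and $x'(\theta)<0$. Hence $x>1$ on $[\theta-1,\theta)$.

So $T:A\mapsto\bar A$ is a Poincar\'e map of \eqref{scaled}, all crossings are transversal, and the trajectories have the stated properties.

\emph{Step 6: the Jacobian.} Let $\Omega=x'\,dy\wedge dw$ be the flux form on $\Sigma$. It is the same for both vector fields and does not vanish at the crossings. Liouville's formula in the two zones gives the exact identity
\[
T^*\Omega=e^J\Omega,\qquad J=\tau\,{\rm tr}P_0+\theta\,{\rm tr}P_1.
\]
Here ${\rm tr}P_0=ap/\delta+O(\delta)$ and ${\rm tr}P_1=-aq/\delta+O(\delta)$. In the shifted coordinates, both $\tau-\tau_c$ and $\theta_c-\theta$ equal $\varepsilon(Y+h+O(\delta))$. Hence
\[
J=J_0+\kappa\big(Y+O(\delta)\big),\qquad \kappa=a(p+q)\varepsilon/\delta>0,
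\]
with $J_0$ independent of $(X,Y)$. The error is holomorphic, so (H2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{crit} to the maps of Theorem~\ref{henon}, and let $U_\beta$ be the image of $W$ in the plane $(m_0,m_1)$. It is open and shrinks to the stated point. Lemmas~\ref{eq} and~\ref{cycle} give (a) and (b).

The trajectories through the invariant circle form an attracting torus. Those through the strange attractor of the map form a strange attractor of the flow. Both sets lie in $x>-1/2$ and enter $x>1$, so they differ from their images under the symmetry $u\mapsto-u$. They contain no equilibria and are therefore hidden by Lemma~\ref{eq}. The assertions on measure are preserved by the diffeomorphic change of parameters. This proves (c) and (d).
\end{proof}

The proof also locates the attractors. As $\beta\to\infty$, one torus and one strange attractor approach, in the variables of \eqref{scaled}, the closed curve
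\[
y=-3q_*\cos s,\quad w=3q_*\sin s,\quad
x=\begin{cases}\cos s,&0\le s<\pi/2,\\ 4-3\cos s,&\pi/2<s\le2\pi,\end{cases}
\]
completed by the segment $0\le x\le4$ at $s=\pi/2$. For $\gamma=0$ the limiting slopes are $m_0\approx-4.27$ and $m_1\approx0.09$.

\section*{Conclusions}

The classical Chua circuit with passive linear elements can have a hidden limit cycle, two hidden tori and two hidden strange attractors together with two stable equilibria. This proves that the configuration found numerically in \cite{KKLMS} occurs in system \eqref{chua}, and extends it by a further type of hidden attractor.

The result is asymptotic. We give no numerical lower bound for $\beta$, the sets $U_\beta$ are exponentially thin, and nothing is asserted about the particular parameter values of \cite{KKLMS}. The tori exist throughout $U_\beta$, but we have not shown that they are quasi-periodic at the same parameters at which the strange attractors exist.

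\begin{thebibliography}{99}
\bibitem{CNR} M.R. C\^andido, D.D. Novaes, J.S.G. Rivera. Detecting limit tori in non-smooth systems: an analytic approach with applications to 3D piecewise linear systems. arXiv:2601.14247, 2026.
\bibitem{DGP} M. Desroches, A. Guillamon, E. Ponce, R. Prohens, S. Rodrigues, A.E. Teruel. Canards, folded nodes, and mixed-mode oscillations in piecewise-linear slow-fast systems. \emph{SIAM Review} 58 (2016), 653--691.
\bibitem{Du} P. Duarte. Elliptic isles in families of area-preserving maps. \emph{Ergodic Theory Dynam. Systems} 28 (2008), 1781--1813.
\bibitem{GG} S.V. Gonchenko, V.S. Gonchenko. On bifurcations of birth of closed invariant curves in the case of two-dimensional diffeomorphisms with homoclinic tangencies. \emph{Proc. Steklov Inst. Math.} 244 (2004), 80--105.
\bibitem{GKM} V.S. Gonchenko, Yu.A. Kuznetsov, H.G.E. Meijer. Generalized H\'enon map and bifurcations of homoclinic tangencies. \emph{SIAM J. Appl. Dyn. Syst.} 4 (2005), 407--436.
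\bibitem{GWY} J. Guckenheimer, M. Wechselberger, L.-S. Young. Chaotic attractors of relaxation oscillators. \emph{Nonlinearity} 19 (2006), 701--720.
\bibitem{He} M.R. Herman. Mesure de Lebesgue et nombre de rotation. \emph{Lecture Notes in Math.} 597, Springer, 1977, 271--293.
\bibitem{KKLMS} N.V. Kuznetsov, O.A. Kuznetsova, G.A. Leonov, T.N. Mokaev, N.V. Stankevich. Localization of hidden Chua attractors by the describing function method. arXiv:1705.02311, 2017.
\bibitem{KMP} N. Kuznetsov, T. Mokaev, V. Ponomarenko, E. Seleznev, N. Stankevich, L. Chua. Hidden attractors in Chua circuit: mathematical theory meets physical experiments. \emph{Nonlinear Dynamics} 111 (2023), 5859--5887.
\bibitem{LK} G.A. Leonov, N.V. Kuznetsov. Hidden attractors in dynamical systems. \emph{Int. J. Bifurcation and Chaos} 23 (2013), 1330002.
\bibitem{LKV} G.A. Leonov, N.V. Kuznetsov, V.I. Vagaitsev. Localization of hidden Chua's attractors. \emph{Phys. Lett. A} 375 (2011), 2230--2233.
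\bibitem{MM} J.E. Marsden, M. McCracken. \emph{The Hopf Bifurcation and Its Applications}. Springer, 1976.
\bibitem{MV} L. Mora, M. Viana. Abundance of strange attractors. \emph{Acta Math.} 171 (1993), 1--71.
\bibitem{PWH} L. Pivka, C.W. Wu, A. Huang. Chua's oscillator: a compendium of chaotic phenomena. \emph{J. Franklin Inst.} 331 (1994), 705--741.
\bibitem{SKLC} N.V. Stankevich, N.V. Kuznetsov, G.A. Leonov, L.O. Chua. Scenario of the birth of hidden attractors in the Chua circuit. \emph{Int. J. Bifurcation and Chaos} 27 (2017), 1730038.
\end{thebibliography}

\end{document}
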